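\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Herm}{Herm}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PS}{\Phi_{\rm SIC}}
\newcommand{\arxiv}[1]{\texttt{arXiv:#1}}

\begin{document}
\title{How Close Is Closest?\\ Further Questions about the Born Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The central technical claim of DeBrota and Stacey's \textsl{FAQBism} is
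that, within quantum theory, a symmetric informationally complete
measurement (SIC) brings the Born Rule as close as possible to the Law of
Total Probability. We remove the words ``within quantum theory''. The same
bound holds in every finite-dimensional probabilistic theory whose
reversible evolutions obey two qualitative principles, and only complex
quantum theory with a SIC attains it. We also treat extra outcomes and
near-equality, and we show that neither principle can be dropped.
\end{abstract}

\begin{description}
\item \textbf{Born matrix} \textit{n}. the matrix that an agent inserts
into the Law of Total Probability when the measurement she is summing over
is contemplated but not performed. A classical agent can make it the
identity. Any other agent may ask how near the identity her world will let
her bring it.
\end{description}

A winner's title is worth as much as the field it was won against. The
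SICs are known to beat every other minimal quantum reference measurement,
but all of those rivals already live in Hilbert space. Here we open the
contest to state spaces of other shapes, moved about by other groups. The
record stands, and a theory that merely ties it must have the density
matrices as its states and the unitaries as its evolutions.

The argument is arranged as a series of questions. The short answers come
first, and the proofs follow.

\begin{enumerate}[label=\textbf{\arabic*.}]
\item \hyperref[sec:known]{\textbf{What was known already?}}\\
\textit{That SICs are optimal once Hilbert space is granted.}
\item \hyperref[sec:theory]{\textbf{What counts as a theory?}}\\
\textit{A convex set of states, a group of evolutions and two principles.}
\item \hyperref[sec:claim]{\textbf{What exactly is the claim?}}\\
\textit{No such theory beats the SIC bound, and only quantum theory meets it.}
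\item \hyperref[sec:gamma]{\textbf{What does time evolution have to do with the Born matrix?}}\\
\textit{Probabilities must stay nonnegative along every orbit.}
\item \hyperref[sec:groups]{\textbf{Which groups of evolutions are possible?}}\\
\textit{Those with a simple factor taken from a short table.}
\item \hyperref[sec:estimates]{\textbf{Why does the unitary group come out ahead?}}\\
\textit{Its orbits can stay farthest from one another.}
\item \hyperref[sec:equality]{\textbf{Where do the density matrices come from?}}\\
\textit{From the case of equality, and the SIC comes with them.}
\item \hyperref[sec:more]{\textbf{Would more outcomes help?}}\\
\textit{No, when outcomes are weighted by their probabilities.}
\item \hyperref[sec:stable]{\textbf{What if the bound is only nearly met?}}\\
\textit{The evolutions are still exactly unitary, and the states nearly quantum.}
\item \hyperref[sec:needed]{\textbf{Are both principles needed?}}\\
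\textit{Yes. Even having more symmetry than quantum theory is no substitute.}
\item \hyperref[sec:reading]{\textbf{What is left open, and what else should I read?}}\\
\textit{Composite systems, and the literature on conservation laws.}
\end{enumerate}

\section{What was known already?}
\label{sec:known}

Alice owns a reference device for a $d$-level system. It has $d^2$ outcomes
$H_i$, and it prepares a definite state after each one. If she bypasses the
device, her probability for an outcome $D$ of some other experiment is
\begin{equation}
 Q(D)=\sum_{j,i}P(D|H_j)\,\Phi_{ji}\,P(H_i),
 \label{eq:born}
\end{equation}
where the Born matrix $\Phi$ depends only on the device. Setting $\Phi=I$
would give the Law of Total Probability (LTP).

A SIC is a set of $d^2$ rank-one projectors with $\tr\Pi_i\Pi_j=1/(d+1)$
for $i\neq j$. The device that measures $\{\Pi_i/d\}$ and prepares $\Pi_i$
has $\PS=(d+1)I-J/d$, where $J$ is the all-ones matrix. With this matrix,
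Eq.~\eqref{eq:born} is called the \emph{urgleichung}~\cite{FS}. DeBrota and
Stacey~\cite[\S 8]{FAQ} present it as the nearest approach of the Born Rule
to the LTP. The theorem behind that statement is due to DeBrota, Fuchs and
Stacey~\cite{DFS}: For every $d^2$-outcome quantum reference device and
every unitarily invariant norm,
\begin{equation}
 \|I-\Phi\|\geq\|I-\PS\|=d\,\|I-J/d^2\|,
 \label{eq:dfs}
\end{equation}
with equality only for SIC devices. DeBrota and Stacey also
explain~\cite[\S 21]{FAQ} that a unitary $U$ acts on Alice's vector $p$ of
reference probabilities by a rule of the same form,
\begin{equation}
 p\mapsto R\,\PS\,p,\qquad
 R_{ji}=\frac1d\tr(U\Pi_iU^\dagger\Pi_j).
 \label{eq:evolve}
\end{equation}

Both results start from Hilbert space, whereas the QBist program hopes to
end there. The closest earlier work in that direction is by Appleby, Fuchs,
Stacey and Zhu~\cite{qplex}. They supplement the urgleichung with
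inner-product bounds and a maximality condition, obtaining state spaces
called \emph{qplexes}. They then prove that a qplex is quantum if its
symmetry group contains a copy of the projective unitary group
$\mathrm{PU}(d)$. Since that postulate names the group one would like to
explain, they ask for a more basic route.

Stacey has outlined one that depends on conjectures~\cite{vitality}. Weiss
has shown that rules with the affine shape of the urgleichung exist in
every finite-dimensional probabilistic theory, so that only the constants
can be distinctive~\cite{Weiss23}. His own reconstruction uses 3-designs
and assumptions leading to a Jordan product~\cite{Weiss26}. Fuchs, Olshanii
and Weiss studied the minimization of $\|I-\Phi\|$ in one rival theory,
quantum mechanics over the reals~\cite{FOW}. We know of no earlier result
in which this minimization selects quantum theory from a class of theories.

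\section{What counts as a theory?}
\label{sec:theory}

A \emph{theory} is a pair $(K,G)$. The state space $K$ is a compact convex
set of dimension $n\geq1$, and $G$ is a compact connected group of affine
bijections of $K$, the reversible evolutions. Throughout,
\[
 N=n+1.
\]
We put the origin at the centroid of $K$. Then $G$ acts linearly on the
$n$-dimensional space $V$ spanned by $K$. We choose a $G$-invariant inner
product on $V$, scaled so that the longest vector in $K$ has length~1.

An \emph{effect} is a nonzero affine function that is nonnegative on $K$. A
\emph{reference device} consists of effects $H_1,\dots,H_M$ that sum to~1
and span the affine functions, together with states $x_1,\dots,x_M\in K$
that affinely span $V$. A \emph{Born matrix} for it is a real matrix $\Phi$
such that
\begin{equation}
 D(x)=\sum_{j,i}D(x_j)\,\Phi_{ji}\,H_i(x)
 \label{eq:born2}
\end{equation}
for all affine $D$ and all $x\in K$. This is Eq.~\eqref{eq:born} again. The
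device is \emph{minimal} if $M=N$. In that case $\Phi$ is unique, and
$[\Phi^{-1}]_{ij}=H_i(x_j)$.

We ask two things of the evolutions.
\begin{description}
\item[Irreducibility.] No subspace of $V$ other than $0$ and $V$ is
invariant under $G$.
\item[Stationarity.] Every state is fixed by some nontrivial one-parameter
subgroup of $G$.
\end{description}
The first says that nothing can hide from Alice: If $D$ is any nonconstant
affine function, then the values $D(gx)$, for $g\in G$, determine $x$. The
second says that each state can sit still while others move. By way of the
inner product, it is equivalent to each observable being conserved by some
nontrivial continuous evolution. Orbits lie in spheres of dimension $N-2$,
so Stationarity is automatic when $\dim G\geq N-1$.

Quantum theory satisfies both principles, with $N=d^2$. So do the
quaternionic and octonionic state spaces, the balls of dimension at
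least~3, and every invariant convex body in the Lie algebra of every
compact simple group. We assume no self-duality, no maximality, no
algebraic product and no transitivity on pure states. We do not assume
that $N$ is a square.

\section{What exactly is the claim?}
\label{sec:claim}

\begin{theorem}\label{thm:main}
Let $(K,G)$ satisfy Irreducibility and Stationarity. For every minimal
reference device and every unitarily invariant norm,
\begin{equation}
 \|I-\Phi\|\;\geq\;\sqrt N\,\|I-J/N\|.
 \label{eq:main}
\end{equation}
Equality holds for a given norm if and only if $N=d^2$ for an integer $d$
and there is an affine bijection from $K$ onto the complex $d\times d$
density matrices under which
\begin{enumerate}[label=(\roman*),nosep]
\item $G$ becomes the group of all unitary conjugations, and
\item $x_i$ becomes $\Pi_i$ and $H_i$ becomes
$\rho\mapsto\tr(\Pi_i\rho)/d$, for some SIC $\{\Pi_i\}$.
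\end{enumerate}
\end{theorem}

Taking $(K,G)$ to be quantum theory recovers Eq.~\eqref{eq:dfs}. In the
other direction, the urgleichung attains Eq.~\eqref{eq:main}, so the
urgleichung and the two principles together imply quantum theory. In
particular, Eq.~\eqref{eq:evolve} has a converse.

\begin{corollary}\label{cor:converse}
Let $d\geq2$, and let $\mathcal R$ be a set of $d^2\times d^2$
column-stochastic matrices such that $G=\{R\PS:R\in\mathcal R\}$ is a
compact connected subgroup of $\mathrm{GL}(d^2,\R)$. Suppose that $G$ acts
irreducibly on the vectors whose entries sum to zero, and that each such
vector is fixed by a nontrivial one-parameter subgroup. Then there is a SIC
for which $\mathcal R$ is exactly the set of matrices in
Eq.~\eqref{eq:evolve}.
\end{corollary}

\begin{proof}
Let $x_i$ be the $i$th column of $\PS^{-1}$, and let $K$ be the convex hull
of the orbits $Gx_i$. If $g=R\PS$, then $gx_i$ is the $i$th column of $R$,
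so $K$ lies in the probability simplex. The coordinate functions $H_j$ and
the states $x_i$ form a minimal device with Born matrix $\PS$. Apply the
equality case of Theorem~\ref{thm:main}, and note that $R_{ji}=H_j(gx_i)$.
\end{proof}

A proof that SICs exist in every dimension has recently been announced by
Radchenko and Wheeler (see~\cite{RW} and the account in~\cite{Var}).
Granting it, the bound~\eqref{eq:main} is attained for every square
$N\geq4$. None of our proofs depends on that announcement.

\section{What does time evolution have to do with the Born matrix?}
\label{sec:gamma}

The link is one number,
\begin{equation}
 \gamma=\min_{|x|=|y|=1}\ \max_{g\in G}\ \ip{y}{gx}.
\end{equation}
It is the cosine of the greatest distance between two orbits on the unit
sphere.

Call a theory \emph{of unitary type} if $N=d^2$ and $V$ can be identified
with the traceless Hermitian $d\times d$ matrices so that $G$ is
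$\mathrm{PU}(d)$, acting by conjugation. This says nothing yet about the
shape of $K$. We scale the identification so that
$\ip{X}{Y}=\frac{d}{d-1}\tr XY$. Then $\Pi-I/d$ is a unit vector for every
rank-one projector $\Pi$.

\begin{theorem}\label{thm:gamma}
Let $(K,G)$ satisfy Irreducibility and Stationarity. If it is of unitary
type, then $\gamma=1/(d-1)$, that is, $n\gamma=\sqrt N+1$. Otherwise,
\[
 n\gamma>\max\bigl\{\sqrt N+1,\ \sqrt{2n}\bigr\}.
\]
\end{theorem}

We prove this in \S\ref{sec:groups} and \S\ref{sec:estimates}. First we
show that it implies Eq.~\eqref{eq:main}.

The origin is interior to $K$, so the effects of any reference device can
be written as
\begin{equation}
 H_i(x)=w_i\bigl(1+\ip{y_i}{x}\bigr),\qquad
 w_i>0,\quad \sum_iw_i=1,\quad\sum_iw_iy_i=0.
\end{equation}
Take a unit vector $x\in K$. Some $g\in G$ has
$\ip{-y_i}{gx}\geq\gamma|y_i|$, and $H_i(gx)$ cannot be negative. Therefore
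\begin{equation}
 |x_i|\leq1,\qquad |y_i|\leq1/\gamma.
 \label{eq:lengths}
\end{equation}
Define an operator on $V$ by
\begin{equation}
 C=\sum_iw_i\,x_iy_i^{T}.
\end{equation}

Now let the device be minimal. The matrix $\Phi^{-1}$ is the composition of
two maps. The first, from $\R^N$ to $\R\oplus V$, sends the $j$th basis
vector to $(1,x_j)$. The second sends $(t,x)$ to the vector with entries
$w_i(t+\ip{y_i}{x})$. Composing them in the opposite order gives
$(t,x)\mapsto(t,\ t\sum_iw_ix_i+Cx)$. So the eigenvalues of $\Phi$ are $1$
and the reciprocals of the eigenvalues $\lambda_1,\dots,\lambda_n$ of $C$.

Write $\|\cdot\|_1$ for the trace norm. It dominates the sum of the moduli
of the eigenvalues~\cite{HJ}, and so
\[
 \sum_k|\lambda_k|\leq\|C\|_1\leq\sum_iw_i|x_i||y_i|\leq\max_i|y_i|.
\]
Using the same fact again, and then the inequality between the arithmetic
and harmonic means,
\begin{equation}
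\begin{split}
 \|I-\Phi\|_1
 &\geq\sum_k|\lambda_k^{-1}-1|
 \ \geq\ \sum_k|\lambda_k|^{-1}-n\\
 &\geq\frac{n^2}{\sum_k|\lambda_k|}-n
 \ \geq\ \frac{n^2}{\max_i|y_i|}-n
 \ \geq\ n(n\gamma-1).
\end{split}
\label{eq:chain}
\end{equation}
The matrix $I-\Phi$ has rank at most $n$. Hence, for $k\leq n$, its $k$
largest singular values sum to at least $\frac kn\|I-\Phi\|_1$. Since
$I-J/N$ is an orthogonal projector of rank $n$, Ky Fan's dominance
theorem~\cite{HJ} gives
\begin{equation}
 \|I-\Phi\|\geq\frac{\|I-\Phi\|_1}{n}\,\|I-J/N\|
 \geq(n\gamma-1)\,\|I-J/N\|
 \label{eq:fan}
\end{equation}
in every unitarily invariant norm. With Theorem~\ref{thm:gamma}, this is
Eq.~\eqref{eq:main}. The passage from eigenvalues to norms is adapted
from~\cite{DFS}. The new ingredient is that the dynamics supplies the
eigenvalue bound.

\section{Which groups of evolutions are possible?}
\label{sec:groups}

We use the index method of Andreev, Vinberg and \'Elashvili~\cite{AVE}. The
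\emph{index} of a representation $W$ of a simple Lie algebra $\mathfrak a$
is the ratio
\[
 \ind W=\tr_W(\xi^2)\big/\tr_{\mathfrak a}\bigl((\operatorname{ad}\xi)^2\bigr),
\]
which does not depend on the nonzero element $\xi$ of the compact form of
$\mathfrak a$. It is additive over direct sums.

\begin{lemma}\label{lem:index}
Under the two principles, the Lie algebra $\mathfrak g$ of $G$ has a simple
ideal $\mathfrak a$ under which $V$ is a sum of $m$ copies of one
nontrivial real irreducible representation $W$, with $m\ind W\leq1$.
\end{lemma}

\begin{proof}
Choose $v\in V$ with an orbit of maximal dimension. A multiple of $v$ lies
in $K$, so Stationarity says that the stabilizer algebra $\mathfrak h$ of
$v$ is nonzero. By the slice theorem~\cite{Bredon}, points near $v$ in the
normal space to its orbit have stabilizer algebras contained in
$\mathfrak h$, and by maximality these equal $\mathfrak h$. Thus
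$\mathfrak h$ acts trivially on the normal space. It acts on the tangent
space as it does on $\mathfrak g/\mathfrak h$. For
$0\neq\xi\in\mathfrak h$, then,
\begin{equation}
 -\tr_V(\xi^2)\leq-\tr_{\mathfrak g}\bigl((\operatorname{ad}\xi)^2\bigr).
 \label{eq:forms}
\end{equation}
The center and the simple ideals of $\mathfrak g$ are mutually orthogonal
for both quadratic forms. On the center, the left form is positive definite
and the right form vanishes. If $V$ had index greater than~1 for every
simple ideal, Eq.~\eqref{eq:forms} would be impossible. So some simple
ideal $\mathfrak a$ has $\ind V\leq1$. The complementary ideal commutes
with $\mathfrak a$ and preserves its isotypic components. By
Irreducibility, there is only one component.
\end{proof}

Write $G=AB$, where $A$ and $B$ are the commuting connected subgroups
belonging to $\mathfrak a$ and to the complementary ideal.

The nontrivial \emph{complex} irreducible representations of index at
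most~1 are classified in~\cite{AVE}. Up to automorphisms, they are the
adjoint representations; the defining representations of the classical
algebras; $\Lambda^2\bC^k$ and $S^2\bC^k$ for $\mathfrak{su}(k)$;
$\Lambda^3\bC^k$ for $k=6,7,8$; the traceless $\Lambda^2$ of
$\mathfrak{sp}(k)$ and the traceless $\Lambda^3$ of $\mathfrak{sp}(3)$; the
spinors or half-spinors of $\mathfrak{so}(k)$ for $7\leq k\leq14$; and the
smallest representations of $\mathfrak g_2$, $\mathfrak f_4$,
$\mathfrak e_6$ and $\mathfrak e_7$.

A representation with no real structure has its index doubled when we
regard it as real. This removes $S^2\bC^k$ for $k\geq3$, $\Lambda^3\bC^7$,
$\Lambda^3\bC^8$, the $\Lambda^3$ of $\mathfrak{sp}(3)$, and the spinors
for $k=13,14$. Their complex indices are $\frac{k+2}{2k}$, $\frac57$,
$\frac{15}{16}$, $\frac58$, $\frac8{11}$ and $\frac23$, all greater than
$\frac12$. The survivors are listed below, with $\Herm_0$ denoting
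traceless Hermitian matrices. The last column names the step of
\S\ref{sec:estimates} that treats each allowed multiplicity.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
\hline
$\mathfrak a$ & $W$ & $\dim_\R W$ & $\ind W$ & Step\\
\hline
any & adjoint & $\dim\mathfrak a$ & $1$ & A, C\\
$\mathfrak{so}(k)$, $k\geq5$ & $\R^k$ & $k$ & $\frac1{k-2}$ & B\\
$\mathfrak{su}(k)$, $k\geq3$ & $\bC^k$ & $2k$ & $\frac1k$ & B\\
$\mathfrak{sp}(k)$, $k\geq1$ & $\bH^k$ & $4k$ & $\frac1{k+1}$ & D\\
$\mathfrak{su}(k)$, $k\geq5$ & $\Lambda^2\bC^k$ & $k(k-1)$ & $\frac{k-2}k$ & C\\
$\mathfrak{sp}(k)$, $k\geq3$ & $\Herm_0(k,\bH)$ & $(k-1)(2k+1)$ & $\frac{k-1}{k+1}$ & A; D if $k=3$, $m=2$\\
$\mathfrak{so}(k)$, $7\leq k\leq12$ & (half-)spinors & $8,8,16,32,64,64$ & $\frac15,\frac16,\frac27,\frac12,\frac89,\frac45$ & D\\
$\mathfrak{su}(6)$ & $\Lambda^3\bC^6$ & $40$ & $1$ & D\\
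$\mathfrak g_2$ & $\operatorname{Im}\bO$ & $7$ & $\frac14$ & E, D, E, D for $m=1,2,3,4$\\
$\mathfrak f_4$ & $\Herm_0(3,\bO)$ & $26$ & $\frac13$ & A, D, E for $m=1,2,3$\\
$\mathfrak e_6$ & $\bC\otimes\Herm(3,\bO)$ & $54$ & $\frac12$ & C, D for $m=1,2$\\
$\mathfrak e_7$ & $\bC^{56}$ & $112$ & $\frac23$ & D\\
\hline
\end{tabular}
\end{center}

\section{Why does the unitary group come out ahead?}
\label{sec:estimates}

We now prove Theorem~\ref{thm:gamma}. Most of the work goes into showing
that
\begin{equation}
 n\gamma^2>2\quad\text{unless the theory is of unitary type.}
 \label{eq:goal}
\end{equation}
Fix unit vectors $x$ and $y$, and let $\mu=\max_g\ip{y}{gx}$. Moving either
vector along its orbit leaves $\mu$ unchanged.

One identity will be used repeatedly. If a compact group acts orthogonally
and irreducibly on a real space of dimension $r$, then its Haar average
satisfies
\begin{equation}
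 \E_g\ip{v}{gu}^2=|u|^2|v|^2/r.
 \label{eq:schur}
\end{equation}
This holds because $\E_g(gu)(gu)^T$ is symmetric and commutes with the
group, which makes it a multiple of the identity.

\paragraph{Step A: Diagonalization.}
Suppose that an $r$-dimensional subspace $\Sigma$ meets every orbit, and
that a closed subgroup of $G$ preserves $\Sigma$ and acts on it irreducibly
and nontrivially. Move $x$ and $y$ into $\Sigma$. On that subgroup,
$f(g)=\ip{y}{gx}$ has mean $0$, mean square $1/r$ and values in $[-1,\mu]$.
Thus
\begin{equation}
 0\leq\E\,(\mu-f)(1+f)=\mu-1/r,
 \label{eq:twopoint}
\end{equation}
and $\gamma\geq1/r$.

For an adjoint representation, we have $m=1$, and we use a Cartan
subalgebra with its Weyl group. If $\mathfrak a=\mathfrak{su}(d)$, this
gives $\gamma\geq1/(d-1)$, and the pair $x=-y=\Pi-I/d$ gives equality. Only
real scalars commute with $A$ in this case, so $B$ is trivial and the
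theory is of unitary type.

For $\mathfrak{so}(2r+1)$ and $\mathfrak{sp}(r)$ with $r\geq2$, we get
$n\gamma^2\geq2+1/r$. For the five exceptional algebras, the lower bounds
are $\frac{14}4$, $\frac{52}{16}$, $\frac{78}{36}$, $\frac{133}{49}$ and
$\frac{248}{64}$. The algebras $\mathfrak{so}(2r)$ are left for Step~C.

For $\Herm_0(k,\bH)$ and $\Herm_0(3,\bO)$ with $m=1$, we use the diagonal
matrices and their permutations (see~\cite[Ch.~2]{Yokota} for the
octonionic case). The lower bounds on $n\gamma^2$ are $(2k+1)/(k-1)$ and
$26/4$. All of these numbers exceed~2.

\medskip
The next two steps need a fact about phases.

\begin{lemma}\label{lem:phase}
Let $z_1,\dots,z_r$ be real numbers with $r\geq4$, or complex numbers with
$r\geq3$. There are scalars $u_i$ in the same field, with $|u_i|=1$ and
$\prod_iu_i=1$, such that
$\operatorname{Re}\sum_iu_iz_i\geq\bigl(\frac12\sum_i|z_i|^2\bigr)^{1/2}$.
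\end{lemma}

\begin{proof}
Order the moduli as $t_1\geq\dots\geq t_r$. Making the first $r-1$ terms
nonnegative yields at least $t_1+\dots+t_{r-2}$. This suffices if $r\geq4$,
because the largest $r-2$ squares make up at least half of the total. It
also suffices if $r=3$ and $t_1^2\geq t_2^2+t_3^2$.

In the remaining case, each of the three moduli is at most the sum of the
other two, so $(\sum t_i)^2\geq2\sum t_i^2$. The constraint on the product
allows us to give the three terms a common argument in $[-\pi/3,\pi/3]$.
That yields at least $\frac12\sum t_i$.
\end{proof}

\paragraph{Step B: Real and complex vectors.}
Let $W=\R^k$ or $\bC^k$, with any $m$. For each $g\in G$, there is a
$k\times k$ matrix $Z$ such that
$\ip{y}{agx}=\operatorname{Re}\tr(aZ)$ for all $a\in A$. By Schur
orthogonality, the mean square of this function on $A$ is
$\|Z\|_2^2/\dim_\R W$, where $\|\cdot\|_2$ is the Frobenius norm. We can
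diagonalize $Z$ by multiplying on the left and right by elements of $A$.
Lemma~\ref{lem:phase} then gives
\[
 \mu^2\geq\tfrac12\|Z\|_2^2=\tfrac12(\dim_\R W)\,\E_a\ip{y}{agx}^2 .
\]
Averaging over $g$ with Eq.~\eqref{eq:schur}, we obtain
$n\gamma^2\geq\frac12\dim_\R W\geq\frac52$.

\paragraph{Step C: Normal forms with phases.}
Three cases with $m=1$ have a coordinate subspace $\Sigma$ that meets every
orbit, and on which $A$ induces all permutations of the $r$ coordinates and
all multiplications by unit scalars with product~1. They are
\begin{itemize}[nosep]
\item the adjoint representation of $\mathfrak{so}(2r)$, $r\geq4$, with the
Cartan subalgebra $\Sigma=\R^r$;
\item $\Lambda^2\bC^k$, with
$\Sigma=\{\sum_jz_j\,e_{2j-1}\wedge e_{2j}\}=\bC^r$ and
$r=\lfloor k/2\rfloor$;
\item $\bC\otimes\Herm(3,\bO)$, with the diagonal matrices
$\Sigma=\bC^3$~\cite[Ch.~3]{Yokota}.
\end{itemize}
Move $x$ and $y$ into $\Sigma$, and write their coordinates as $x(j)$ and
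$y(j)$. The average of $\sum_j|y(j)|^2|x(\pi j)|^2$ over permutations $\pi$
is $1/r$, so some permutation achieves at least that much. Applying
Lemma~\ref{lem:phase} to $z_j=\overline{y(j)}\,x(\pi j)$ gives
$\gamma^2\geq1/(2r)$. For $\Lambda^2\bC^5$, where $r=2$, the same bound is
immediate, because the fifth basis vector absorbs the determinant and
leaves the phases unconstrained. In the three cases, $n\gamma^2$ is at
least $r-\frac12$, $k-1$ and $9$ respectively.

\paragraph{Step D: Unit quaternions.}
Suppose that $-I\in G$. Suppose also that $G$ contains a copy $L$ of the
unit quaternions, under which $V$ is the sum of a fixed subspace and copies
of $\bH$. Let $P$ project onto the copies of $\bH$, and let
$\theta=(\tr P)/n$. We claim that
\begin{equation}
 n\gamma^2\geq1+3\theta.
 \label{eq:quat}
\end{equation}
Since $\E_g|Pgy|^2=\theta$, we may assume $|Py|^2\geq\theta$. Write
$q\in L$ as $\sum_uq_uu$, with $u\in\{1,\mathbf i,\mathbf j,\mathbf k\}$.
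Then
\[
 \ip{y}{qgx}=c(g)+\sum_uq_ub_u(g),\qquad
 c(g)=\ip{(I-P)y}{gx},\quad b_u(g)=\ip{Py}{ugx}.
\]
Maximizing over $q$ and over the sign of $g$ gives
$\mu\geq|c(g)|+|b(g)|$. Squaring and averaging with Eq.~\eqref{eq:schur},
we find $n\mu^2\geq(1-|Py|^2)+4|Py|^2$, which proves the claim.

For $W=\bH^k$, take $L$ to be the scalar matrices. For the spinors, take
$L=\mathrm{Spin}(3)$. In both cases, $\theta=1$ and $-I\in L$, whatever the
value of $m$.

In the other cases marked D, take the $\mathrm{SU}(2)$ of a long root. The
underlying complex representations split into doublets and singlets as
follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccccc}
 & $\mathfrak{su}(6)$ & $\mathfrak e_7$ & $\mathfrak g_2$ & $\mathfrak{sp}(3)$ & $\mathfrak f_4$ & $\mathfrak e_6$\\
\hline
complex dimension & 20 & 56 & 7 & 14 & 26 & 27\\
doublets & 6 & 12 & 2 & 4 & 6 & 6\\
$\theta$ & $3/5$ & $3/7$ & $4/7$ & $4/7$ & $6/13$ & $4/9$
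\end{tabular}
\end{center}
In the first two columns, $-I$ lies in the center of $A$. In the last four,
we are treating even $m$, and the connected group $B$ acts irreducibly on a
multiplicity space $\R^2$, $\R^4$ or $\bC^2$. On $\R^2$, it is
$\mathrm{SO}(2)$. On $\R^4$ or $\bC^2$, it is nonabelian, so its Lie
algebra has an ideal $\mathfrak{su}(2)$. That ideal acts isotypically on
four real dimensions, and therefore acts as it does on $\bH$. Either way,
$-I\in B$. So Eq.~\eqref{eq:quat} applies throughout and gives
$n\gamma^2\geq16/7$.

\paragraph{Step E: The leftovers.}
The group $G_2$ is transitive on the unit sphere of
$\operatorname{Im}\bO$, so $\gamma=1$ when $m=1$.

There remain $\mathfrak g_2$ and $\mathfrak f_4$ with $m=3$, and these
violate Stationarity. Regard $v\in V$ as a linear map $\R^3\to W$, so that
$\mathfrak g\subseteq\mathfrak a\oplus\mathfrak{so}(3)$. If $(\xi,\eta)$
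annihilates $v$, then $\xi v=v\eta$, and so $\eta$ commutes with $v^Tv$.
Choose $v$ so that $v^Tv$ has distinct eigenvalues. Then $\eta=0$, and
$\xi$ is a derivation of $\bO$ or of $\Herm(3,\bO)$ that vanishes on the
range of $v$.

That range can be any three-dimensional subspace of $W$, and each algebra
is generated by its identity and three elements of $W$. For $\bO$, take the
standard generators $\mathbf i,\mathbf j,\boldsymbol\ell$. For
$\Herm(3,\bO)$, take $\operatorname{diag}(1,0,-1)$ and the two matrices
with zero diagonal whose upper entries are $1,1,1$ and
$\mathbf i,\mathbf j,\boldsymbol\ell$. The first matrix generates the
diagonal idempotents, which separate the off-diagonal positions. Jordan
products then move octonions between those positions and multiply them.
With this choice of range, $\xi=0$, so no one-parameter subgroup fixes $v$.

\paragraph{Conclusion.}
We have proved Eq.~\eqref{eq:goal}, which says that $n\gamma>\sqrt{2n}$.
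For $n\geq8$, we have $\sqrt{2n}\geq\sqrt{n+1}+1$. For $n\leq7$, the only
entries not of unitary type have $m=1$ and $W=\bH$, $\R^5$, $\R^6$,
$\bC^3$, $\R^7$ or $\operatorname{Im}\bO$. Each of these actions is
transitive on the unit sphere and has $n\geq4$, so
$n\gamma=n>\sqrt{n+1}+1$. This proves Theorem~\ref{thm:gamma}.\qed

\section{Where do the density matrices come from?}
\label{sec:equality}

Let $\cD$ be the set of all $\rho-I/d$ with $\rho$ a density matrix. The
identification of $V$ in \S\ref{sec:gamma} can be replaced by its negative,
and we allow ourselves that choice of sign.

\begin{lemma}\label{lem:rigid}
Suppose that a theory of unitary type has a reference device, minimal or
not, with $\tr C=d-1$. Then $y_i=(d-1)x_i$ for all $i$. For a suitable
choice of sign, $K=\cD$, and there are rank-one projectors $\Pi_i$ with
\[
 x_i=\Pi_i-I/d,\qquad H_i(\rho-I/d)=d\,w_i\tr(\Pi_i\rho).
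\]
\end{lemma}

\begin{proof}
We have $\tr C=\sum_iw_i\ip{y_i}{x_i}$ and $1/\gamma=d-1$. So
Eq.~\eqref{eq:lengths} forces $|x_i|=1$ and $y_i=(d-1)x_i$. Nonnegativity
of $H_1$ now reads
\begin{equation}
 \ip{x_1}{gz}\geq-\frac1{d-1}\qquad\text{for all }z\in K,\ g\in G.
 \label{eq:pos}
\end{equation}

Diagonalize $x_1$, and let $f(\pi)=\ip{x_1}{\pi x_1}$, where $\pi$ permutes
the diagonal entries. This function has mean $0$ and mean square
$1/(d-1)$. Hence the nonnegative function $(1-f)(f+\frac1{d-1})$ has mean
zero, and $f$ takes only the values $1$ and $-1/(d-1)$. To have mean zero,
it must equal $1$ on a fraction $1/d$ of the permutations. So the list of
eigenvalues of $x_1$ has exactly $d$ distinct rearrangements, which happens
only if their multiplicities are $1$ and $d-1$. Therefore
$x_1=\pm(\Pi_1-I/d)$, and we choose the sign to be positive.

The set $K$ contains the convex hull of the orbit of $x_1$, which is $\cD$.
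Conversely, Eq.~\eqref{eq:pos} says that $z+I/d$ has nonnegative
expectation in every pure state, so $K\subseteq\cD$. The unit vectors in
$\cD$ are the pure states. This gives the formula for each $x_i$, and the
formula for $H_i$ follows.
\end{proof}

\begin{proof}[Proof of the equality case of Theorem~\ref{thm:main}]
A SIC device gives equality, since $I-\PS=-d(I-J/d^2)$. Conversely, suppose
that equality holds for some norm. By Eq.~\eqref{eq:fan} and
Theorem~\ref{thm:gamma}, the theory is of unitary type, and every step of
Eq.~\eqref{eq:chain} is tight. The $\lambda_k$ are then positive and equal,
with sum $d-1$, so Lemma~\ref{lem:rigid} applies.

Because $y_i=(d-1)x_i$, the operator $C$ is symmetric and
$\sum_iw_ix_i=0$. Its eigenvalues all equal $1/(d+1)$, so $C=I/(d+1)$.
Consequently,
\[
 \sum_iH_i(x_j)\,(1,x_i)=\Bigl(1,\frac{x_j}{d+1}\Bigr)
 =\sum_i\frac{\delta_{ij}+d\,w_i}{d+1}\,(1,x_i).
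\]
The vectors $(1,x_i)$ are linearly independent, and so
\[
 d\,w_i\tr\Pi_i\Pi_j=\frac{\delta_{ij}+d\,w_i}{d+1}.
\]
Taking $i=j$ gives $w_i=1/d^2$. Taking $i\neq j$ gives
$\tr\Pi_i\Pi_j=1/(d+1)$.
\end{proof}

\section{Would more outcomes help?}
\label{sec:more}

Once $M>N$, Alice can pad her device with outcomes that almost never occur,
and an unweighted norm would count them in full. We therefore weight each
outcome by its probability $w_i$ at the centroid. Put
$\Delta=\operatorname{diag}(w_i)$ and
$\tilde\Phi=\Delta^{-1/2}\Phi\Delta^{1/2}$. If the $w_i$ are all equal,
then $\tilde\Phi=\Phi$.

Rank-one projectors $\Pi_i$ with weights $w_i$ form a \emph{weighted
2-design}~\cite{Scott} when
$\sum_id\,w_i\tr(\Pi_i\rho)\Pi_i=(\rho+I)/(d+1)$ for all density matrices
$\rho$.

\begin{theorem}\label{thm:more}
Under the two principles, every Born matrix of every $M$-outcome reference
device satisfies
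\[
 \|I-\tilde\Phi\|\geq\sqrt N\,\|I_n\oplus0_{M-n}\|
\]
in every unitarily invariant norm. A device has a Born matrix attaining
this bound if and only if the theory is quantum theory and the device
measures $\{d\,w_i\Pi_i\}$ and prepares $\Pi_i$, for a weighted 2-design.
\end{theorem}

\begin{proof}
Let $X$ have columns $\sqrt{w_i}\,x_i$, and let $Y$ have rows
$\sqrt{w_i}\,y_i^T$. Then $XY=C$, and the linear part of
Eq.~\eqref{eq:born2} says that $X\tilde\Phi Y=I_n$. Take polar
decompositions $X=aU_1^T$ and $Y=U_2b$. Here $a$ and $b$ are positive
definite $n\times n$ matrices, and $U_1$ and $U_2$ are $M\times n$
isometries. By Eq.~\eqref{eq:lengths},
$\|ba\|_1\leq\|a\|_2\|b\|_2\leq1/\gamma$. With the contraction
$T=U_1^TU_2$, we have
\[
 \|U_1^T(\tilde\Phi-I)U_2\|_1=\|(ba)^{-1}-T\|_1
 \geq\frac{n^2}{\|ba\|_1}-n\geq n(n\gamma-1).
\]
The left side is at most the sum of the $n$ largest singular values of
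$\tilde\Phi-I$. The bound now follows as in Eq.~\eqref{eq:fan}.

Equality forces unitary type and $(ba)^{-1}=(d+1)O$, with $O$ orthogonal.
It also gives
\[
 nd=\|(d+1)O-T\|_1\geq n(d+1)-\tr(O^TT),
\]
so $T=O$. Then $C=aTb=I/(d+1)$. Lemma~\ref{lem:rigid} applies, and in its
notation, this equation for $C$ together with $\sum_iw_ix_i=0$ is the
2-design condition.

Conversely, a weighted 2-design has $U_1=U_2$ and $ab=I/(d+1)$, and the
vector $(\sqrt{w_i})$ is orthogonal to the range of $U_1$. Hence
$\tilde\Phi=I+d\,U_1U_1^T$ defines a solution of Eq.~\eqref{eq:born2}, and
it attains the bound.
\end{proof}

\section{What if the bound is only nearly met?}
\label{sec:stable}

The group is rigid: For large $N$, a theory not of unitary type misses the
bound by a factor of nearly $\sqrt2$ or more. The state space can bend, but
only by an amount independent of the dimension.

\begin{theorem}\label{thm:stable}
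Assume the two principles. Let $\epsilon\geq0$ satisfy
$(1+\epsilon)\sqrt N\leq\sqrt{2n}-1$, and suppose that some minimal device
has
\[
 \|I-\Phi\|\leq(1+\epsilon)\sqrt N\,\|I-J/N\|
\]
in some unitarily invariant norm. Then $N=d^2$ and the theory is of unitary
type. For a suitable choice of sign and some $a>0$,
\[
 a\cD\subseteq K\subseteq\frac{1+\epsilon}{1-(1+\sqrt2)\epsilon}\,a\cD.
\]
\end{theorem}

\begin{proof}
Unitary type follows from Eq.~\eqref{eq:fan} and Theorem~\ref{thm:gamma}.
The condition on $\epsilon$ forces $d\geq3$ and $\epsilon<\sqrt2-1$. By
Eqs.~\eqref{eq:chain} and~\eqref{eq:fan}, some $i$ has
\[
 |y_i|\geq\frac{n}{(1+\epsilon)d+1}\geq\frac{d-1}{1+\epsilon}.
\]
So the unit vector $y=-y_i/|y_i|$, and every conjugate of it, obeys
\begin{equation}
 (d-1)\ip{y}{z}\leq1+\epsilon\qquad\text{for all }z\in K.
 \label{eq:support}
\end{equation}

Take a unit vector $x\in K$. Conjugate $x$ and $y$ separately so that both
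are diagonal with decreasing entries. For $1\leq k\leq d-1$, let $\omega_k$
be the unit vector along $(I_k\oplus0)-kI/d$. Then $x=\sum_ka_k\omega_k$
and $y=\sum_lb_l\omega_l$ with nonnegative coefficients, and the triangle
inequality gives $\sum a_k\geq1$ and $\sum b_l\geq1$. For $k\leq l$,
\[
 c_{kl}=c_{lk}:=(d-1)\ip{\omega_k}{\omega_l}
 =(d-1)\sqrt{\frac{k(d-l)}{l(d-k)}}\ \geq\ \sqrt{k(d-l)}.
\]
Thus $c_{1,d-1}=c_{d-1,1}=1$, all other entries are at least $\sqrt2$, and
the diagonal entries are at least~2.

Put $t=a_1b_{d-1}$ and $t'=a_{d-1}b_1$. Changing the sign of the
identification exchanges these two numbers, so we may assume $t\geq t'$.
Since $a_1b_1+a_{d-1}b_{d-1}\geq2\sqrt{tt'}\geq2t'$,
Eq.~\eqref{eq:support} gives
\[
 1+\epsilon\geq\sum_{k,l}a_kb_lc_{kl}
 \geq\sqrt2-(\sqrt2-1)(t+t')+2(2-\sqrt2)t'
 \geq\sqrt2-(\sqrt2-1)t.
\]
Hence $t\geq1-(1+\sqrt2)\epsilon>0$.

Averaging $x$ over permutations of its last $d-1$ entries produces
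$\ip{x}{\omega_1}\omega_1\in K$, and $\ip{x}{\omega_1}\geq a_1$. It follows
that $a_1\cD\subseteq K$. For the other inclusion, let $z\in K$ be diagonal
with decreasing entries. Each $\ip{\omega_l}{z}$ is nonnegative, so
\[
 1+\epsilon\geq(d-1)\,b_{d-1}\ip{\omega_{d-1}}{z}
 =-d\,b_{d-1}\lambda_{\min}(z).
\]
This says that $z\in\frac{1+\epsilon}{b_{d-1}}\cD
=\frac{1+\epsilon}{t}\,a_1\cD$. Take $a=a_1$.
\end{proof}

\section{Are both principles needed?}
\label{sec:needed}

Without Stationarity, the bound fails. The real qubit has a disk of states,
rotated irreducibly by $\mathrm{SO}(2)$. Its equilateral reference device
has $\Phi=2I-J/3$, and so $\|I-\Phi\|=\|I-J/3\|$.

Without Irreducibility, it fails too. The direct sum of a qubit and $N-4$
classical states has a device with $\Phi=\PS\oplus I$. The operator norm of
$I-\Phi$ is then~2, however large $N$ may be.

One might hope that the exact urgleichung would let us replace
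Irreducibility by some other demand for plentiful symmetry. One candidate
is Hardy's axiom that any two pure states are connected by a continuous
reversible evolution~\cite{Hardy}. Another is that the group have the
largest dimension possible. Neither will do.

\begin{proposition}\label{prop:examples}
There are theories that satisfy Stationarity, have a minimal device with
Born matrix $(d+1)I-J/d$, and have either of the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item $d=12$, and $G$ is transitive on the extreme points of $K$, but $K$
is not a quantum state space.
\item $\dim G>d^2-1$. This occurs for $d=182$ and for infinitely many
other $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be a compact connected group of $d^2\times d^2$ orthogonal matrices
$O$ that fix the all-ones vector and have entries at least $-1/d$. Each
matrix $O\PS^{-1}=(O+J/d)/(d+1)$ is then stochastic. As in the proof of
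Corollary~\ref{cor:converse}, the convex hull of their columns is a state
space carrying a device with Born matrix $\PS$. So it suffices to build
such groups.

When $k$ is a power of~4, the space $\R^k$ has $b=k/2+1$ mutually unbiased
orthonormal bases $\{u_{\alpha s}\}$, where $\alpha$ labels the
basis~\cite{CCKS}. Choose $d$ with $d^2\geq kb$. Let $G'$ be a compact
connected group of $b\times b$ orthogonal matrices that fix the all-ones
vector and have entries at least $1-k/d$. For $h\in\mathrm{SO}(k)$ and
$g'\in G'$, define
\begin{equation}
 O(h,g')_{\alpha s,\beta t}
 =\ip{u_{\alpha s}}{hu_{\beta t}}^2-\frac1k+\frac{g'_{\alpha\beta}}k
 \ \geq\ -\frac1d .
 \label{eq:kerdock}
\end{equation}

These matrices form an orthogonal representation. The traceless matrices
diagonal in the various bases make up $b$ mutually orthogonal subspaces, of
total dimension $b(k-1)=k(k+1)/2-1$. So
$Z\mapsto(u_{\alpha s}^TZu_{\alpha s})$ is an isometry from the traceless
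symmetric matrices onto the vectors that sum to zero on each basis. The
first two terms of Eq.~\eqref{eq:kerdock} implement conjugation by $h$ on
that subspace and vanish on its complement. The last term implements $g'$
on the complement and vanishes on the subspace. Padding with an identity
block brings the size up to $d^2$. The kernel is finite, so
$\dim G=k(k-1)/2+\dim G'$.

For (i), take $k=16$, $b=9$ and $d=12$, so that $kb=d^2$ and $1-k/d=-1/3$.
Let $G'$ be $\mathrm{PU}(3)$, acting on the probabilities of a qutrit SIC.
Its matrices are $4R-J/3$, with $R$ as in Eq.~\eqref{eq:evolve}, so they
obey the required bound. A column of $O(h,g')$ is specified by a real pure
state in dimension~16 and an independent pure state of a qutrit. The
columns therefore form one orbit, and $K$ is the Cartesian product of the
two state spaces. The qutrit factor supplies Stationarity. The real factor
gives $K$ a two-dimensional face, which no complex quantum state space has.

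For (ii), take $k\geq256$, $l=k/8$ and $d=\lceil\sqrt{kb}\,\rceil$. In
$\R^l$, list the standard basis, a Hadamard basis and their negatives,
scale them all to length $\frac12$, and append the zero vector. This gives
$4l+1=b$ vectors $v_\alpha$ with $\sum v_\alpha=0$ and
$\sum v_\alpha v_\alpha^T=I$. The matrices
\[
 g'_{\alpha\beta}=\delta_{\alpha\beta}+\ip{v_\alpha}{(h'-I)v_\beta},
 \qquad h'\in\mathrm{SO}(l),
\]
form an orthogonal copy of $\mathrm{SO}(l)$ that fixes the all-ones vector.
Their entries are at least $-\frac14(1+l^{-1/2})>-\frac13$. Since
$d\leq3k/4$, this exceeds $1-k/d$.

For $k=256$, we get $d=182$ and $\dim G=32640+496=33136$, whereas
$d^2-1=33123$. As $k$ grows, $\dim G/(d^2-1)$ tends to $65/64$.
Stationarity follows from the dimension count in \S\ref{sec:theory}.
\end{proof}

Groups of the kind just built are called \emph{stochastic} in~\cite{qplex},
where each is shown to preserve some qplex. So there are qplexes with more
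continuous symmetries than the quantum state space of the same dimension.

\section{What is left open, and what else should I read?}
\label{sec:reading}

Our results concern the states and reversible evolutions of a single
system. They do not explain how systems compose. The two principles remain
physical assumptions, and we have not derived them from Dutch-book
coherence. Closeness has been measured, as in~\cite{DFS}, with unitarily
invariant norms only. We have also not settled whether transitivity on pure
states would suffice for a qplex, since we do not claim that the state
space in Proposition~\ref{prop:examples}(i) is maximal.

The idea that conservation laws favor the complex numbers is an old one.
Alfsen and Shultz use a correspondence between observables and generators
to single out operator algebras among Jordan algebras~\cite{AS}. Barnum,
M\"uller and Ududec use the observability of energy in the last step of a
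reconstruction~\cite{BMU}. Stationarity is a qualitative relative of those
postulates, one that asks for no linear correspondence.

On the mathematical side, linear actions with nondiscrete generic
stabilizers were studied in~\cite{AVE} and by Hsiang and
Hsiang~\cite{Hsiang}. Lemma~\ref{lem:index} and the table following it
belong to that tradition. The angle $\arccos\gamma$ is the diameter of a
quotient of a sphere. Gorodski, Lange, Lytchak and Mendes bound such
diameters from below~\cite{GLLM}, while Theorem~\ref{thm:gamma} bounds them
from above. For the reasons why a QBist cares about any of this,
see~\cite{FAQ} and~\cite{FS}.

\begin{thebibliography}{99}

\bibitem{FS} C.\ A.\ Fuchs and R.\ Schack, ``Quantum-Bayesian coherence,''
\textsl{Reviews of Modern Physics} \textbf{85} (2013), 1693--1715.

\bibitem{FAQ} J.\ B.\ DeBrota and B.\ C.\ Stacey, ``FAQBism,''
\arxiv{1810.13401} (2018).

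\bibitem{DFS} J.\ B.\ DeBrota, C.\ A.\ Fuchs and B.\ C.\ Stacey,
``Symmetric informationally complete measurements identify the irreducible
difference between classical and quantum systems,'' \textsl{Physical Review
Research} \textbf{2} (2020), 013074, \arxiv{1805.08721}.

\bibitem{qplex} M.\ Appleby, C.\ A.\ Fuchs, B.\ C.\ Stacey and H.\ Zhu,
``Introducing the Qplex: A novel arena for quantum theory,'' \textsl{The
European Physical Journal D} \textbf{71} (2017), 197, \arxiv{1612.03234}.

\bibitem{vitality} B.\ C.\ Stacey, ``Quantum theory as symmetry broken by
vitality,'' \arxiv{1907.02432} (2019).

\bibitem{Weiss23} M.\ B.\ Weiss, ``Depolarizing reference devices in
generalized probabilistic theories,'' \arxiv{2312.12790} (2023).

\bibitem{Weiss26} M.\ B.\ Weiss, \textsl{Redesigning Quantum Theory}. PhD
thesis, University of Massachusetts Boston, 2026. \arxiv{2609.03333}.

\bibitem{FOW} C.\ A.\ Fuchs, M.\ Olshanii and M.\ B.\ Weiss, ``Quantum
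mechanics? It's all fun and games until someone loses an $i$,''
\arxiv{2206.15343} (2022).

\bibitem{RW} D.\ Radchenko and C.\ Wheeler, ``Real quadratic fields and
finite quantum dilogarithms I,'' \arxiv{2609.21892} (2026).

\bibitem{Var} B.\ Varadarajan, ``Exact Weyl--Heisenberg SICs from
ghost-guided algebraic reconstruction,'' \arxiv{2612.04533} (2026).

\bibitem{HJ} R.\ A.\ Horn and C.\ R.\ Johnson, \textsl{Topics in Matrix
Analysis} (Cambridge University Press, 1994), \S 3.3 and \S 3.5.

\bibitem{AVE} E.\ M.\ Andreev, \`E.\ B.\ Vinberg and A.\ G.\ \'Elashvili,
``Orbits of greatest dimension in semi-simple linear Lie groups,''
\textsl{Functional Analysis and Its Applications} \textbf{1} (1967),
257--61.

\bibitem{Bredon} G.\ E.\ Bredon, \textsl{Introduction to Compact
Transformation Groups} (Academic Press, 1972).

\bibitem{Yokota} I.\ Yokota, ``Exceptional Lie groups,'' \arxiv{0902.0431}
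(2009).

\bibitem{Scott} A.\ J.\ Scott, ``Tight informationally complete quantum
measurements,'' \textsl{Journal of Physics A} \textbf{39} (2006), 13507.

\bibitem{Hardy} L.\ Hardy, ``Quantum theory from five reasonable axioms,''
\arxiv{quant-ph/0101012} (2001).

\bibitem{CCKS} A.\ R.\ Calderbank, P.\ J.\ Cameron, W.\ M.\ Kantor and
J.\ J.\ Seidel, ``$\mathbb Z_4$-Kerdock codes, orthogonal spreads, and
extremal Euclidean line-sets,'' \textsl{Proceedings of the London
Mathematical Society} \textbf{75} (1997), 436--80.

\bibitem{AS} E.\ M.\ Alfsen and F.\ W.\ Shultz, ``On orientation and
dynamics in operator algebras. Part I,'' \textsl{Communications in
Mathematical Physics} \textbf{194} (1998), 87--108.

\bibitem{BMU} H.\ Barnum, M.\ P.\ M\"uller and C.\ Ududec, ``Higher-order
interference and single-system postulates characterizing quantum theory,''
\textsl{New Journal of Physics} \textbf{16} (2014), 123029.

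\bibitem{Hsiang} W.-C.\ Hsiang and W.-Y.\ Hsiang, ``Differentiable actions
of compact connected classical groups: II,'' \textsl{Annals of Mathematics}
\textbf{92} (1970), 189--223.

\bibitem{GLLM} C.\ Gorodski, C.\ Lange, A.\ Lytchak and R.\ A.\ E.\ Mendes,
``A diameter gap for quotients of the unit sphere,'' \arxiv{1903.12619}
(2019).

\end{thebibliography}
\end{document}
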